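\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
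\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Schubert calculus on all real partial flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary real partial flag manifold we write down linear combinations of Schubert cells which form a basis of the integer cohomology modulo torsion. Their structure constants are the Littlewood--Richardson coefficients of a smaller complex flag manifold, multiplied by explicit signs. This removes the evenness hypothesis from the Schubert calculus of Matszangosz. The main step is a Pieri rule at the level of cochains: multiplication by any integer class is induced by an operator built from anticommuting Monk operators. We also obtain a Giambelli formula for all cycles, and the ring structure including torsion.
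\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper develops Schubert calculus with integer coefficients on the manifold $\Fl_\D$ of flags in $\R^N$ whose successive quotients have dimensions $\D=(d_1,\ldots,d_m)$. No condition is imposed on $\D$.

\subsection{Background}
The Schubert cells of $\Fl_\D$ span a cochain complex with a nonzero differential. This differential is known, including its signs \cite{Koc,RS,Mat,LR2}, but it is a separate problem to find the cycles and to multiply them.

Matszangosz \cite{Mat} solved this problem rationally when all $d_j$ are even. In that case the doubled Schubert varieties form a basis, they multiply like complex Schubert varieties, and their classes are Schubert polynomials in the Pontryagin classes. Moreover, all torsion has order two. He treated Grassmannians as well (see also \cite{Wen}). For general $\D$ he asked which combinations of cells generate the cohomology, what their structure constants are, and how they are related to characteristic classes \cite[Section 1.4, Q1, Q2, Q4]{Mat}. He also left the integer ring structure open.

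Hudson, Matszangosz and Wendt \cite{HMW} have since proved that all torsion has order two for every $\D$. They also lifted He's presentation of the rational cohomology \cite{He}, by Pontryagin classes and exterior generators, to Witt-sheaf cohomology. They defer Schubert calculus to later work, and their description leaves an indeterminacy in the mod 2 reductions of the exterior generators. Explicit homology generators for general $\D$ were found in low degrees by Lambert and Rabelo \cite{LR1}. We answer the three questions for all $\D$, in all degrees and over $\Z$.

\subsection{Pieri rules}
Divide $\{1,\ldots,N\}$ into consecutive \emph{blocks} $B_1,\ldots,B_m$ of sizes $d_1,\ldots,d_m$, and let $D_j$ be the tautological subquotient bundle of rank $d_j$. Put
\[
n=\lfloor N/2\rfloor,\qquad k_j=\lfloor d_j/2\rfloor,\qquad \D_0=(k_1,\ldots,k_m),\qquad q=k_1+\cdots+k_m .
\]
The Schubert cells $\Om_w$ are indexed by the set $W^\D\subseteq S_N$ of permutations increasing on each block, and $\Om_w$ has codimension $\ell(w)$. Let $C$ be the free abelian group on all $\Om_w$, $w\in S_N$. Let $C_\D$ be the span of those with $w\in W^\D$, and let $\one=\Om_{\mathrm{id}}$.

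Attach a sign $\ep(v,w)$ to each cover $v\lessdot w$ of the Bruhat order, so that the four signs in any interval of length two have product $-1$. Section \ref{sec:cells} gives such a choice. Define the \emph{Monk operators}
\begin{equation}\label{eq:monk}
\theta_a\Om_v=\sum_{b\,:\,v\lessdot v(a\,b)}\ep\big(v,v(a\,b)\big)\,\Om_{v(a\,b)},\qquad x_a=(-1)^{a-1}\theta_a .
\end{equation}
We will see that $x_ax_b=-x_bx_a$ for $a\ne b$. For an interval $B$ and a central variable $z$ set
\begin{equation}\label{eq:cgamma}
\begin{split}
c_B(z)&=\sum_k c_k(B)z^k=\prod_{a\in B}(1+zx_a^2),\\
\gamma_B(z)&=\sum_{a\in B}zx_a\prod_{b\in B,\ b<a}(1+zx_b^2)\prod_{b\in B,\ b>a}(1-zx_b^2),
\end{split}
\end{equation}
and let $c_B^{\rm ev}(z)=\sum_k c_{2k}(B)z^{2k}$. For $q<i<N/2$ define
\begin{equation}\label{eq:eta}
\eta_i=\text{the coefficient of $z^{2i}$ in }\ \sum_{j=1}^m\ \prod_{l<j}c_{B_l}(z)\cdot\gamma_{B_j}(z)\cdot\prod_{l>j}c^{\rm ev}_{B_l}(z).
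\end{equation}
If $N$ is even and $q<n$, let $B$ be the last block of odd size and define
\begin{equation}\label{eq:etan}
\eta_n\Om_w=(-1)^{\ell(w)}\sum_{a\in B}x_1\cdots\widehat{x_a}\cdots x_N\,\Om_w .
\end{equation}
Thus $\eta_i$ is defined for every $i$ in $A_0:=\{q+1,\ldots,n\}$.

\begin{main}\label{thm:A}
The cells can be cooriented so that the differential of $C_\D$ is $\delta=x_1+\cdots+x_N$. The operators $c_{2k}(B_j)$ and $\eta_i$ preserve $C_\D$ and commute with $\delta$ in the graded sense. For every cycle $Z\in C_\D$ we have
\[
[c_{2k}(B_j)Z]=p_k(D_j)\cup[Z],\qquad [\eta_iZ]=y_i\cup[Z]
\]
in $H^*(\Fl_\D;\Z)$, where $y_i:=[\eta_i\one]$.
\end{main}

\subsection{Cycles and structure constants}
Let $\sigma_u^\C$, $u\in W^{\D_0}$, be the Schubert classes of the complex flag manifold $\Fl^\C_{\D_0}$, and let $\sigma_u^\C\sigma_v^\C=\sum_w c_{uv}^w\sigma_w^\C$. Write $\sigma_u^\C$ as a Schubert polynomial in the Chern classes $c_k(D_j^\C)$. Let $\Sch_u$ be the operator obtained by substituting $c_{2k}(B_j)$ for $c_k(D_j^\C)$. For $A=\{i_1<\cdots<i_r\}\subseteq A_0$ put
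\[
\eta_A=\eta_{i_1}\cdots\eta_{i_r},\qquad Z_{u,A}=\Sch_u\,\eta_A\one\in C_\D .
\]
The coefficient of a cell in $Z_{u,A}$ is a signed count of chains in the Bruhat order. Let $\sgn(A,A')$ be $0$ if $A$ and $A'$ meet, and the sign of the permutation sorting their concatenation otherwise.

\begin{main}\label{thm:B}
The $Z_{u,A}$ are cycles, and
\[
H^*(\Fl_\D;\Z)=\bigoplus_{u\in W^{\D_0},\ A\subseteq A_0}\Z\,[Z_{u,A}]\ \oplus\ \Tor H^*(\Fl_\D;\Z),
\]
where each $[Z_{u,A}]$ has infinite order. Modulo torsion,
\[
[Z_{u,A}]\cup[Z_{v,A'}]\equiv\sgn(A,A')\sum_w c_{uv}^w\,[Z_{w,A\cup A'}].
\]
\end{main}

If all $d_j$ are even, then $A_0$ is empty and the $[Z_{u,\emptyset}]$ are the doubled Schubert classes, up to orientation and torsion \cite[Section 4]{Mat}.

\subsection{Characteristic classes and integer coefficients}
If some block is odd, let $\Theta$ be the product of the $\theta_a$ over all $a$ lying in even blocks. Otherwise let $\Theta=1$. For $Z\in C_\D$ let $\langle Z\rangle$ be the coefficient of the cell of maximal codimension in $\Theta Z$. Let $\sigma^\C_{u_0}$ be the class of a point. We will show that $\langle Z_{u_0,A_0}\rangle=\pm1$, and we fix the sign of $\Theta$ so that this number is $1$. Let $\sigma^\C_{u^\vee}$ be the Schubert class dual to $\sigma^\C_u$, and let $A^c=A_0\setminus A$.

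\begin{main}\label{thm:C}
For every cycle $Z\in C_\D$ we have, modulo torsion,
\[
[Z]\equiv\sum_{u,A}\sgn(A^c,A)\,\big\langle \Sch_{u^\vee}\eta_{A^c}Z\big\rangle\ \Sch_u(p)\,y_A .
\]
Here $\Sch_u(p)$ is the Schubert polynomial in the classes $p_k(D_j)$, and $y_A=y_{i_1}\cdots y_{i_r}$. In particular, a Schubert cycle $\Om_w$ is rationally nonzero if and only if one of the integers $\langle \Sch_u\eta_A\Om_w\rangle$ is nonzero.
\end{main}

Torsion is included in Theorem \ref{thm:ring}. There we give a Pieri rule for every integer class and compute the mod 2 reductions of the $y_i$. This determines the ring $H^*(\Fl_\D;\Z)$. Our formulas are in general not free of cancellation, but Section \ref{sec:example} gives a cancellation-free one for the generators of the complete flag manifolds. We do not treat other Lie types.

\subsection{Methods and related work}
The algebra behind \eqref{eq:monk} has appeared before. The $\theta_a$ are a signed version of the Bruhat action of the Dunkl elements of Fomin and Kirillov \cite{FK}. The corresponding anticommuting elements were introduced by Majid \cite{Maj}, and Kirillov and Maeno \cite{KM} found for them the relations of Lemma \ref{lem:rel}(c). The relations of Lemma \ref{lem:rel}(b) are those of the odd nilHecke algebra of Ellis, Khovanov and Lauda \cite{EKL}, and the derivation $\Delta$ of Section \ref{sec:skew} is the differential of Ellis and Qi \cite{EQ}. We prove what we need of these facts.

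The main difficulty is to show that the operators $\eta_i$ compute cup products. For this we extend them to the Cartan model of a maximal torus of $\OO(N)$, where they become null-homotopies of invariant polynomials. A degree argument shows that all such null-homotopies have the same effect on ordinary cohomology (Lemma \ref{lem:rigid}).

\section{Preliminaries}

In this section we fix notation and state the results that we quote.

\subsection{Notation}
Let $K=\OO(N)$ and let $M$ be its diagonal subgroup. Then $K/M$ is the complete flag manifold, and $\Fl_\D=K/\prod_j\OO(d_j)$. We write $s_i=(i\ \,i+1)$, and $[F,G]$ for the graded commutator of two operators.

For $\mu\in\{\pm1\}^N$ let $\chi_\mu$ be the character of $M$ which sends the reflection in the $a$th coordinate to $(-1)^{a-1}\mu_a$. It defines a local system $\Z_\mu$ on $K/M$. The trivial character corresponds to $\mu^0=(1,-1,1,\ldots)$. We call $\mu$ \emph{adapted} to $\D$ if it alternates on each block. In this case $\Z_\mu$ descends to $\Fl_\D$, as the orientation system of the sum of those $D_j$ for which $\mu=-\mu^0$ on $B_j$.

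\subsection{Known results}
\begin{itemize}
\item[(K1)] All torsion in $H^*(\Fl_\D;\Z_\mu)$ has order two \cite[Theorem 1.3]{HMW}. Hence the torsion is the image of the Bockstein map, and a class is determined by its rational and mod 2 reductions.
\item[(K2)] The ring $H^*(\Fl_\D;\Q)$ is the tensor product of $H^*(\Fl^\C_{\D_0};\Q)$, embedded by $c_k(D^\C_j)\mapsto p_k(D_j)$, and an exterior algebra. The latter has one generator for each $i\in A_0$, of degree $4i-1$ if $i<N/2$ and of degree $N-1$ if $i=N/2$ \cite{He}, \cite[Appendix A]{Mat}.
\item[(K3)] With $\F_2$ coefficients the real Schubert classes multiply like the complex ones \cite{BH}. The ring $H^*(\Fl_\D;\F_2)$ is generated by the $w_k(D_j)$ and injects into $H^*(K/M;\F_2)$. By Monk's formula \cite[Chapter 10]{Ful}, the reduction of $\theta_a$ modulo 2 is multiplication by $w_1$ of the $a$th tautological line bundle.
\end{itemize}

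\subsection{Refinements}
A refinement $\D'$ of $\D$ is obtained by splitting blocks, and gives a fibration $\Fl_{\D'}\to\Fl_\D$. We call it \emph{tight} if $\D'$ and $\D$ have the same $q$. We call $\D$ \emph{fine} if all $d_j\le2$. Every $\D$ has a tight fine refinement.

\begin{lemma}\label{lem:tight}
For a tight refinement, the pullback $H^*(\Fl_\D;\Q_\mu)\to H^*(\Fl_{\D'};\Q_\mu)$ is injective, and $H^*(\Fl_{\D'};\Q)$ is generated over $H^*(\Fl_\D;\Q)$ by Pontryagin classes. Any two sequences with the same $N$ and $q$ are connected by a zigzag of tight refinements.
\end{lemma}

\begin{proof}
The fibre is a product of flag manifolds, each with at most one odd block. By (K2) its rational cohomology is generated by Pontryagin classes, so the Leray--Hirsch theorem applies. Its Euler characteristic is nonzero, so the transfer gives injectivity. Two fine sequences with the same $N$ and $q$ are related by interchanges of neighbouring entries $1$ and $2$. The two sides of an interchange are tight refinements of one sequence, with a $3$ in that place.
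\end{proof}

\section{The cochain complex of $\Fl_\D$}

In this section we express the differential by the Monk operators and derive the relations among them.

\subsection{Incidence coefficients}\label{sec:cells}
We lift the Bruhat cells of $K/M$ to $K$. The resulting complex is known (Patr\~ao and Sandoval, see \cite{LL}). We include a short derivation, because we need a particular choice of orientations.

Let $\rho_i(s)$ be the rotation by the angle $\pi s$ in the plane of the coordinates $i,i+1$, and let $T_i$ be the path $s\mapsto\rho_i(1-s)$, $0\le s\le1$. If $w=s_{i_1}\cdots s_{i_k}$ is reduced, the product $T_{i_1}\cdots T_{i_k}\colon[0,1]^k\to K$ lifts a characteristic map of the $k$-dimensional Bruhat cell of $w$ \cite[Proposition 1.9]{RS}. These cubes and their right translates by $M$ give a CW structure on $K$. Multiplication is cellular, by the rules for multiplying Bruhat double cosets. So the cellular chains form a differential graded algebra, in which nonreduced products of the $T_i$ vanish.

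Let $h_{ab}\in M$ have entries $-1$ exactly at $a$ and $b$, and put $\tilde h_{ab}=(-1)^{a+b}h_{ab}\in\Z[M]$. Then
\begin{equation}\label{eq:T}
\partial T_i=1+\tilde h_{i,i+1},\qquad \tilde h_{ab}T_i=T_i\,\tilde h_{s_i(a)s_i(b)} .
\end{equation}
Indeed, $h_{ab}$ commutes with $\rho_i$ unless exactly one of $a,b$ lies in $\{i,i+1\}$. In that case $h_{ab}\rho_i(s)=\rho_i(1-s)h_{s_i(a)s_i(b)}$, so the path is reversed, while the parity of $a+b$ changes.

Clearly $T_iT_j=-T_jT_i$ for $|i-j|>1$. The cubes $T_iT_{i+1}T_i$ and $T_{i+1}T_iT_{i+1}$ have the same centre, so they parametrize the same cell. By \eqref{eq:T} both have the nonzero boundary
\[
T_{i+1}T_i(1+\tilde h_{i+1,i+2})+T_iT_{i+1}(1+\tilde h_{i,i+1}),
\]
so they are equal as chains.

Choose a reduced word for each $w$ and let $T_w=T_{i_1}\cdots T_{i_k}$. Each $v\lessdot w$ is obtained by deleting a unique letter, say the $j$th. Define $\ep(v,w)$ by
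\[
(-1)^{j-1}T_{i_1}\cdots\widehat{T_{i_j}}\cdots T_{i_k}=\ep(v,w)T_v .
\]
The Leibniz rule and \eqref{eq:T} give
\begin{equation}\label{eq:boundary}
\partial T_w=\sum_{v\lessdot w=v(a\,b)}\ep(v,w)\,T_v\,(1+\tilde h_{ab}).
\end{equation}

The cellular cochains of $K/M$ with coefficients in $\Z_\mu$ are the cochains on $K$ which transform by $\chi_\mu$. They have a basis $T_w^*$ dual to the $T_w$. Let $g_\mu(w)=\pm1$ be the parity of the number of inversions of $w$ among the positions $a$ with $\mu_a=-1$, and put $\Om_w=g_\mu(w)T^*_w$. This identifies the cochain group with $C$, and we denote the complex by $C_\mu$. The cochain $\Om_w$ counts intersections with the suitably cooriented opposite Schubert cell of $w$. So $C_{\mu^0}$ is the Vassiliev complex of \cite{Mat}, and we keep the word \emph{cycle} for its closed elements.

\begin{proposition}\label{prop:complex}
The differential of $C_\mu$ is $\delta=\sum_a\mu_a\theta_a$. If $\mu$ is adapted to $\D$, the cellular cochain complex of $\Fl_\D$ with coefficients in $\Z_\mu$ is the subcomplex $C_{\D,\mu}$ spanned by the $\Om_w$ with $w\in W^\D$.
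\end{proposition}

\begin{proof}
We have $\chi_\mu(\tilde h_{ab})=\mu_a\mu_b$. By \eqref{eq:boundary}, for $v\lessdot w=v(a\,b)$ the coefficient of $\Om_w$ in $\delta\Om_v$ is
\[
\ep(v,w)(1+\mu_a\mu_b)g_\mu(v)g_\mu(w).
\]
If $\mu_a=\mu_b$, then $g_\mu(v)g_\mu(w)=\mu_a$. So the coefficient is $\ep(v,w)(\mu_a+\mu_b)$ in all cases. The projection $K/M\to\Fl_\D$ maps the Bruhat cells with $w\in W^\D$ homeomorphically and lowers the dimension of the others. This gives the second statement.
\end{proof}

For $\mu=(1,\ldots,1)$, the equation $\delta^2=0$ says that the signs $\ep$ have product $-1$ on each interval of length two. Let $\ep'$ be other signs with this property. Any two maximal chains of a Bruhat interval are connected by moves changing one element, by shellability \cite[Section 2.7]{BB}. So the product of $\ep\ep'$ along a saturated chain from the identity to $w$ depends only on $w$. Multiplying $\Om_w$ by this product turns $\ep$ into $\ep'$. It is therefore enough to prove our theorems for the signs just constructed.

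\subsection{Relations}
Put $\nabla_i\Om_w=\ep(ws_i,w)\Om_{ws_i}$ if $ws_i<w$, and $\nabla_i\Om_w=0$ otherwise. Then $C_\D$ is the common kernel of those $\nabla_i$ for which $i$ and $i+1$ lie in one block. We have $\nabla_i^2=0$, and the sign condition gives $\nabla_i\nabla_j=-\nabla_j\nabla_i$ for $|i-j|>1$.

\begin{lemma}\label{lem:rel}
The following hold on $C$.
\begin{itemize}
\item[(a)] $\theta_a\theta_b=-\theta_b\theta_a$ for $a\ne b$.
\item[(b)] $\nabla_i\theta_a+\theta_{s_i(a)}\nabla_i$ is $1$ for $a\in\{i,i+1\}$ and $0$ otherwise. In particular $\nabla_i$ commutes with $\theta_i-\theta_{i+1}$ and anticommutes with $\theta_i\theta_{i+1}$.
\item[(c)] $\theta_1\cdots\theta_N=0$, and $c_k([1,N])=0$ for $k>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $(\sum\mu_a\theta_a)^2=0$ for all $\mu$, and the functions $1$ and $\mu_a\mu_b$, $a<b$, on $\{\pm1\}^N$ are linearly independent.

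(b) For a transposition $t$ let $U_t\Om_w=\ep(w,wt)\Om_{wt}$ if $w\lessdot wt$, and $U_t\Om_w=0$ otherwise. Put $s=s_i$. Clearly $\nabla_iU_s+U_s\nabla_i=1$. It remains to show that $\nabla_iU_t+U_{sts}\nabla_i=0$ for $t\ne s$.

The first term is nonzero on $\Om_w$ exactly when $w\lessdot wt\gtrdot wts$, and the second exactly when $w\gtrdot ws\lessdot wts$. Recall the lifting property: $v<v'$, $v<vs$ and $v's<v'$ imply $vs\le v'$ \cite[Proposition 2.2.7]{BB}. In the first situation, $ws>w$ would thus give $ws=wt$. In the second, $wt<wts$ would give $w=wts$. Both are impossible, so the two situations are equivalent. When they occur, the four elements form an interval of length two, and the two terms cancel.

(c) Let $F$ be one of these operators. Since $\theta_i^2+\theta_{i+1}^2=(\theta_i-\theta_{i+1})^2$ and $\theta_i^2\theta_{i+1}^2=-(\theta_i\theta_{i+1})^2$, part (b) gives $\nabla_iF=\pm F\nabla_i$ for every $i$. By induction on $\ell(w)$, the cochain $F\Om_w$ lies in $\bigcap_i\ker\nabla_i=\Z\one$. It has positive degree, so it is zero.
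\end{proof}

We also note that if $\nu$ is a partition with $\nu_a\le N-a$, and $w$ has Lehmer code $\nu$, then
\begin{equation}\label{eq:dominant}
\theta_1^{\nu_1}\cdots\theta_N^{\nu_N}\one=\pm\Om_w .
\end{equation}
Indeed, the ordinary Schubert polynomial of such a permutation is the monomial with exponent $\nu$. So if we build $\nu$ one box at a time, Monk's formula has a single term at each step. The sum \eqref{eq:monk} runs over the same covers.

\subsection{Skew polynomials}\label{sec:skew}
Let $P$ be the ring generated by $x_1,\ldots,x_N$ of degree one, subject to $x_ax_b=-x_bx_a$ for $a\ne b$. The squares $x_a^2$ are central. Let $\Delta$ be the odd derivation with $\Delta x_a=x_a^2$. It satisfies $\Delta^2=0$. We let $x_a$ act on $C_\mu$ as $\mu_a\theta_a$, which agrees with \eqref{eq:monk} for $\mu=\mu^0$. Then $\delta=\sum x_a$, and hence
\begin{equation}\label{eq:Delta}
[\delta,F]=2\Delta F\qquad(F\in P).
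\end{equation}

Let $P^{(i)}$ be the subring generated by $f=x_i+x_{i+1}$, $g=x_ix_{i+1}$ and the other variables. We have
\begin{equation}\label{eq:fg}
gf=-fg,\qquad\Delta f=f^2,\qquad\Delta g=fg=x_i^2x_{i+1}-x_ix_{i+1}^2 .
\end{equation}
Let $P_\D$ be the intersection of the $P^{(i)}$ for which $i$ and $i+1$ lie in one block. It is stable under $\Delta$. By Lemma \ref{lem:rel}(b) it preserves $C_{\D,\mu}$ for every adapted $\mu$. By \eqref{eq:Delta}, the elements of $\Delta P_\D$ act as zero on $H^*(\Fl_\D;\Q_\mu)$.

\begin{lemma}\label{lem:even}
If $\D$ is fine, then $(P_\D\otimes\Q,\Delta)$ has no cohomology in odd degrees.
\end{lemma}

\begin{proof}
The complex is a tensor product with one factor for each block. For a singleton the factor is $\Q[x]$, where $\Delta x^k$ is $x^{k+1}$ for odd $k$ and $0$ for even $k$. For a pair it has the basis $f^kg^l$. By \eqref{eq:fg}, $\Delta(f^kg^l)$ is $f^{k+1}g^l$ for odd $k+l$ and $0$ otherwise. So the factors have cohomology $\Q$ and $\Q[g^2]$.
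\end{proof}

\begin{lemma}\label{lem:eta}
The coefficients of $c_{B_j}(z)$ and $\gamma_{B_j}(z)$ lie in $P_\D$, and $\Delta\gamma_{B_j}=c_{B_j}-c_{B_j}^{\rm ev}$. For $q<i<N/2$ we have $\eta_i\in P_\D$ and $\Delta\eta_i=c_{2i}([1,N])$. All the operators $c_k(B_j)$ and $\eta_i$, $i\in A_0$, preserve $C_\D$ and commute with $\delta$ in the graded sense.
\end{lemma}

\begin{proof}
Let $i,i+1$ lie in a block $B$. The symmetric polynomials in $x_i^2,x_{i+1}^2$ are polynomials in $f^2$ and $g^2$. This deals with $c_B$, and with the terms $a\ne i,i+1$ of $\gamma_B$. The two remaining terms add up to $zf+z^2fg$ times a polynomial in the other variables.

Since $2zx_a^2=(1+zx_a^2)-(1-zx_a^2)$, the sum $2\Delta\gamma_B(z)$ telescopes to $c_B(z)-c_B(-z)$. It follows that $\Delta$ of the sum in \eqref{eq:eta} telescopes to $\prod_jc_{B_j}-\prod_jc^{\rm ev}_{B_j}$. The second product has degree $2q$ in $z$, so $\Delta\eta_i=c_{2i}([1,N])$. This acts as zero by Lemma \ref{lem:rel}(c). Also $\Delta c_k(B_j)=0$, and we can apply \eqref{eq:Delta}.

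Finally let $N$ be even, and write $X_a=x_1\cdots\widehat{x_a}\cdots x_N$. The sum of the $X_a$ over a block lies in $P_\D$. The monomial $X_a$ commutes with $x_b$ for $b\ne a$, while $x_aX_a$ and $X_ax_a$ act as zero. Thus
\begin{equation}\label{eq:anti}
\eta_n\theta_a=-\theta_a\eta_n\quad\text{for all $a$ \ ($N$ even)},
\end{equation}
and $\eta_n$ anticommutes with $\delta$.
\end{proof}

We indicate the dependence on $\D$ by a superscript when necessary.

\begin{lemma}\label{lem:refine}
Let $\D'$ refine $\D$. For $q(\D)<i<N/2$, the operators $\eta_i^\D$ and $\eta_i^{\D'}$ agree on $H^*(\Fl_{\D'};\Q)$. If $N$ is even, $q(\D)<n$ and the refinement is tight, then $y_n^\D$ pulls back to $y_n^{\D'}$ rationally.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tight} we may test this on a tight fine refinement $\D''$ of $\D'$. The difference $\eta_i^\D-\eta_i^{\D'}\in P_{\D''}$ is $\Delta$-closed and of odd degree. So it is rationally exact by Lemma \ref{lem:even}, which proves the first statement.

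The last odd block of $\D$, or of $\D'$, consists of the last singleton of $\D''$ and some pairs $\{b,b+1\}$ of $\D''$. For such a pair let $F\in P_{\D''}$ be the product of the other $N-2$ variables. Then $\delta F+F\delta=2(x_b+x_{b+1})F$, so
\[
\delta(F\one)=\pm2(X_b+X_{b+1})\one .
\]
Hence only the singleton contributes to the rational class of $y_n$.
\end{proof}

\section{Pieri rules}\label{sec:pieri}

In this section we prove Theorem \ref{thm:A}, except for the rule for the operator \eqref{eq:etan}, which is postponed to Section \ref{sec:proofs}. By (K3), a polynomial in the $\theta_a$ acts modulo 2 as multiplication by the same polynomial in the Stiefel--Whitney roots. For example, $c_{2k}(B_j)$ acts as $w_{2k}(D_j)^2$, which is the reduction of $p_k(D_j)$. So all our Pieri rules hold modulo 2, and by (K1) it is enough to prove them with real coefficients.

\subsection{Circle actions}
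Integration over the cells gives a chain map $\II$ from the differential forms on $K$ which transform by $\chi_\mu$ to $C_\mu\otimes\R$. On forms pulled back from $\Fl_\D$ it takes values in $C_{\D,\mu}\otimes\R$ and induces the de Rham isomorphism. Thus wedge products correspond to cup products in cohomology.

Suppose that $\mu_{i+1}=-\mu_i$, and let $\mu'$ be obtained by interchanging these two entries. Let $\tau_i\colon C_\mu\to C_{\mu'}$ send $\Om_w$ to $\Om_w$. Define maps $C_\mu\otimes\R\to C_{\mu'}\otimes\R$ by
\[
\iota_i=\tau_i\nabla_i,\qquad\lambda_i=\tfrac12\tau_i(\theta_i+\theta_{i+1}),\qquad E_i=-2\mu_i\,\tau_i\theta_i\theta_{i+1}.
\]
We use the same symbols for all such $\mu$, so that the maps can be composed. Using Lemma \ref{lem:rel} and $\mu'_i=-\mu_i$, we find
\begin{equation}\label{eq:weil}
\begin{gathered}
{}[\iota_i,x_i+x_{i+1}]=0,\qquad[\iota_i,\delta]=0,\qquad[\iota_i,\lambda_i]=1,\qquad[\delta,\lambda_i]=E_i,\\
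E_i^2=4x_i^2x_{i+1}^2,\qquad E_i\lambda_i=x_i^2x_{i+1}+x_ix_{i+1}^2 .
\end{gathered}
\end{equation}
Let $V_i$ be the vector field on $K$ generating right translation by $\rho_i(-s)$.

\begin{lemma}\label{lem:contract}
If a form $\alpha$ transforms by $\chi_\mu$ and is invariant under $V_i$, then $\II(V_i\lrcorner\,\alpha)=\iota_i\II(\alpha)$.
\end{lemma}

\begin{proof}
The contraction $V_i\lrcorner\,\alpha$ transforms by $\chi_{\mu'}$. By invariance and Fubini's theorem,
\[
\int_{T_w}V_i\lrcorner\,\alpha=(-1)^{\ell(w)}\int_{T_wT_i}\alpha .
\]
If $ws_i<w$, the image of the cube $T_wT_i$ has dimension at most $\ell(w)$, and the integral vanishes. Otherwise $T_wT_i=(-1)^{\ell(w)}\ep(w,ws_i)T_{ws_i}$, as one sees from the coefficient of $T_w$ in the two boundaries. Finally, $g_{\mu'}(w)=g_\mu(ws_i)$.
\end{proof}

\subsection{Pontryagin and Euler classes}

\begin{proposition}\label{prop:pont}
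Let $\mu$ be adapted to $\D$. Then $c_{2k}(B_j)$ acts on $H^*(\Fl_\D;\Z_\mu)$ as multiplication by $p_k(D_j)$. If $d_j$ is even and $\mu'$ is obtained from $\mu$ by changing the signs on $B_j$, then $\prod_{a\in B_j}\theta_a$ is a chain map $C_{\D,\mu}\to C_{\D,\mu'}$. It induces multiplication by $\pm e(D_j)$, where $e$ is the twisted Euler class.
\end{proposition}

\begin{proof}
An even product $\prod_{a\in B_j}\theta_a$ anticommutes with its factors and commutes with the other $\theta_b$. So it is a chain map, and it preserves $C_\D$ by Lemma \ref{lem:rel}(b).

First let $\D$ be fine and $B_j=\{i,i+1\}$. Let $\varpi$ be the $(i,i+1)$ entry of the Maurer--Cartan form, scaled so that $\varpi(V_i)=1$. The flow of $V_i$ has period $2$, so $d\varpi$ descends to $\Fl_\D$ and represents $\pm2e(D_j)$. Let $\alpha$ be a closed form on $\Fl_\D$ with coefficients in $\R_\mu$. Both $\II(\varpi\wedge\alpha)$ and $\lambda_i\II(\alpha)$ are killed by the operators $\nabla$ belonging to the other pairs. Both are sent to $\II(\alpha)$ by $\iota_i$, by Lemma \ref{lem:contract} and \eqref{eq:weil}. So their difference lies in $C_{\D,\mu'}\otimes\R$. Applying $\delta$, we see that $\II(d\varpi\wedge\alpha)$ and $E_i\II(\alpha)$ are cohomologous in this complex.

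Thus $E_i$ acts as multiplication by $[d\varpi]$. This is the statement about Euler classes. It also shows that $c_2(B_j)=E_i^2/4$ acts as $e(D_j)^2=p_1(D_j)$.

For general $\D$ we pass to a tight fine refinement, using Lemma \ref{lem:tight}. There $D_j$ splits into planes and at most one line, and
\[
c_{B_j}(z)=\prod_{B\subseteq B_j}\big(1+c_1(B)z+c_2(B)z^2\big),
\]
the product being over the new blocks. Each $c_1(B)=\Delta(\sum_{a\in B}x_a)$ acts as zero rationally. The Whitney formulas for Pontryagin and Euler classes finish the proof.
\end{proof}

\subsection{The exterior classes}
Let $\TT\subseteq K$ be the maximal torus generated by the circles $\rho_{2j-1}$, $1\le j\le n$. Let $\widetilde C$ be the sum of the $C_\mu\otimes\R$ with $\mu_{2j}=-\mu_{2j-1}$ for all $j\le n$. It consists of the cellular cochains on $K$ invariant under $M\cap\TT$. This group acts trivially on cohomology, so $\widetilde C$ computes $H^*(K;\R)$.

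Let $R=\R[t_1,\ldots,t_n]$ with $\deg t_j=2$, and give $R\otimes\widetilde C$ the differential
\[
\delta_\TT=\delta-\sum_jt_j\iota_{2j-1}.
\]
For $1\le i<N/2$ let $f_i$ be the $i$th elementary symmetric polynomial in $t_1^2,\ldots,t_n^2$. For even $N$ let $f_n=t_1\cdots t_n$. These are the basic invariants of the Weyl group of $\SO(N)$, and they form a regular sequence.

\begin{lemma}\label{lem:rigid}
Let $1\le i<N/2$, and let $G$ be an $R$-linear operator of degree $4i-1$ on $R\otimes\widetilde C$ with $[\delta_\TT,G]=f_i$. Then $G|_{t=0}$ acts on $H^*(K;\R)$ as left multiplication by a cohomology class.
\end{lemma}

\begin{proof}
The Cartan model of $K$ consists of the $\TT$-invariant forms with coefficients in $R$ \cite{GS}. By Borel's theorem \cite{Bor} its cohomology is $H^*(K/\TT)=H^0(K)\otimes R/(f_1,\ldots,f_n)$. Consider the Koszul complex
\[
\KK=H^0(K)\otimes R\otimes\Lambda(\xi_1,\ldots,\xi_n),\qquad d\xi_l=f_l .
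\]
A choice of primitives of the $f_l$ gives a quasi-isomorphism of differential graded $R$-algebras from $\KK$ to the Cartan model. Compose it with $\II$. By Lemma \ref{lem:contract} we get a chain map $\phi\colon\KK\to R\otimes\widetilde C$.

An $R$-linear chain map between bounded below complexes which are free over $R$ is a quasi-isomorphism if and only if it is one at $t=0$. (Divide its cone by one variable at a time and use the long exact sequence.) Applying this in both directions, we see that $\phi$ is a quasi-isomorphism, and that $\phi|_{t=0}$ induces a ring isomorphism $H^0(K)\otimes\Lambda(\xi)\to H^*(K;\R)$.

Write $\xi_i$ also for left multiplication by $\xi_i$. Since $[d,\xi_i]=f_i$, the map
\[
\Psi=G\phi-\phi\,\xi_i
\]
is a closed element of $\Hom_R(\KK,R\otimes\widetilde C)$, and it has positive degree. The complex $\KK$ is a finite iterated extension of free $R$-modules with zero differential, so $\Hom_R(\KK,-)$ preserves quasi-isomorphisms. We obtain quasi-isomorphisms
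\[
\Hom_R(\KK,R\otimes\widetilde C)\longleftarrow\Hom_R(\KK,\KK)\longrightarrow\Hom_R(\KK,H(\KK)).
\]
The last complex has zero differential. Each of its elements comes from a closed operator $\sum_L r_L\,\partial_L$, where $\partial_L$ is a product of derivatives $\partial/\partial\xi_l$ and $r_L\in R\otimes\End H^0(K)$. So $\Psi$ is $R$-linearly homotopic to $\phi\circ\sum_Lr_L\partial_L$ for suitable homogeneous $r_L$.

Now $\deg\Psi>0$ and $\deg\partial_L\le0$. Hence every $r_L$ has positive degree and vanishes at $t=0$. Therefore $\Psi|_{t=0}$ is null-homotopic, and $G|_{t=0}$ acts as left multiplication by the class of $\phi(\xi_i)|_{t=0}$.
\end{proof}

\begin{proposition}\label{prop:ext}
For every $\D$ and $q<i<N/2$, the operator $\eta_i$ acts on $H^*(\Fl_\D;\Z)$ as left multiplication by $y_i$.
\end{proposition}

\begin{proof}
First let $\D=(1^N)$. Let $B$ run over the pairs $\{2j-1,2j\}$, together with $\{N\}$ if $N$ is odd. Let $R'$ be the polynomial ring over $R$ generated by the $c_k(B)$. Its elements commute with $\delta_\TT$, by Lemma \ref{lem:rel}(b).

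The operator $\iota_{2l-1}$ anticommutes with $\lambda_{2j-1}$ for $l\ne j$. So \eqref{eq:weil} gives $[\delta_\TT,\lambda_{2j-1}]=E_{2j-1}-t_j$. In particular $E_{2j-1}$ commutes with $\delta_\TT$, and we obtain
\begin{equation}\label{eq:null}
\Big[\delta_\TT,\sum_{a\in B}x_a\Big]=2c_1(B),\qquad
\big[\delta_\TT,(E_{2j-1}+t_j)\lambda_{2j-1}\big]=4x_{2j-1}^2x_{2j}^2-t_j^2 .
\end{equation}
At $t=0$ these null-homotopies are given by the polynomials $\sum_{a\in B}x_a$ and $x_{2j-1}^2x_{2j}+x_{2j-1}x_{2j}^2$. Applying $2\Delta$ to these polynomials gives the right-hand sides at $t=0$.

In $R'$, the element $f_i-4^ic_{2i}([1,N])$ lies in the ideal generated by the right-hand sides of \eqref{eq:null}. Express it as a homogeneous combination of them, and let $G$ be the same combination of the null-homotopies. By Lemma \ref{lem:rel}(c) we have $[\delta_\TT,G]=f_i$. Moreover $G|_{t=0}$ is given by some $F\in P\otimes\R$ with $2\Delta F=-4^ic_{2i}([1,N])$. By Lemmas \ref{lem:even} and \ref{lem:eta}, $2F+4^i\eta_i$ is $\Delta$-exact. So Lemma \ref{lem:rigid} shows that $\eta_i$ acts on $H^*(K;\R)$ as left multiplication by a class. Evaluating at $\one$ identifies this class with $y_i$. We conclude by restricting to the subring $H^*(K/M;\R)$.

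Next let $\D=(2q+1,1^{N-2q-1})$. Then $\Fl_\D$ is finitely covered by the Stiefel manifold $\SO(N)/\SO(2q+1)$, whose rational cohomology injects into that of $\SO(N)$ \cite{Bor}. So the pullback from $\Fl_\D$ to $K/M$ is rationally injective. The statement follows from the first case and Lemma \ref{lem:refine}.

Finally, let $\D'$ be a tight refinement of any $\D$. By Lemmas \ref{lem:tight} and \ref{lem:refine}, the statement for $\D'$ implies the one for $\D$. Conversely, the statement for $\D$ gives the one for $\D'$ on pulled-back classes. It then holds on all classes by Lemma \ref{lem:tight} and Proposition \ref{prop:pont}, because $\eta_i$ commutes with the central elements $c_{2k}(B)$. So its validity depends only on $N$ and $q$. As $q<N/2$, we are reduced to the previous case.
\end{proof}

\section{The ring structure: Schubert calculus}

We can now multiply the cycles $Z_{u,A}$. To see that they form a basis over $\Z$, we evaluate one product of top degree and use Poincar\'e duality.

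\subsection{The class of a point}
If some block is odd, let $e_\D$ be the product of the Euler classes of the $D_j$ of even rank. Otherwise let $e_\D=1$. We have $w_1(\Fl_\D)=\sum_j(N-d_j)w_1(D_j)$ and $\sum_jw_1(D_j)=0$. So $e_\D$ has coefficients in the orientation system. By Proposition \ref{prop:pont},
\begin{equation}\label{eq:integral}
\langle Z\rangle=\pm\int_{\Fl_\D}e_\D\cup[Z]
\end{equation}
for all cycles $Z$, with a sign independent of $Z$. Put
\[
\omega_\D=e_\D\cdot\prod_{j}p_{k_j}(D_j)^{k_{j+1}+\cdots+k_m}\cdot y_{q+1}\cdots y_n .
\]
Rationally, the middle factor is $\pm\Sch_{u_0}(p)$.

\begin{proposition}\label{prop:top}
The class $\omega_\D$ has degree $\dim\Fl_\D$ and integral $\pm1$.
\end{proposition}

\begin{proof}
We work rationally. Let $\pi\colon\Fl_{\D'}\to\Fl_\D$ belong to a tight fine refinement. By Lemma \ref{lem:refine} and the Whitney formulas, $\omega_{\D'}=\pm\pi^*\omega_\D\cdot\prod_j\varphi_j$. Here, if $e_1,\ldots,e_{k_j}$ are the Euler classes of the planes into which $D_j$ splits,
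\[
\varphi_j=e_1^{d_j-2}e_2^{d_j-4}\cdots e_{k_j}^{d_j-2k_j}.
\]
On $\Gr_2(\R^l)$ the integral of $e^{l-2}$ is $\pm1$. Indeed, the sections of the tautological bundle given by $l-2$ independent vectors have a single common zero, which is transversal. Applying this repeatedly, we find that $\prod_j\varphi_j$ integrates to $\pm1$ over the fibre of $\pi$. So the statements for $\D$ and $\D'$ are equivalent.

By Lemma \ref{lem:tight}, the statement therefore depends only on $N$ and $q$. If $q=n$ we may take $\D=(N)$, for which $\Fl_\D$ is a point. Otherwise we take $\D=(2q+1,1^{N-2q-1})$ and use induction on $N$.

If $N$ is even, then $\eta_n\one=\pm\Om_{23\cdots N1}$ by \eqref{eq:dominant}. So $y_n$ is, up to sign, the pullback of the class of a point of $\Fl_{(N-1,1)}$.

If $N$ is odd, then by Lemma \ref{lem:refine} the class $y_n$ is pulled back from $\Fl_{(N-2,1,1)}$. There \eqref{eq:eta} reads
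\[
\eta_n=x_1^2\cdots x_{N-2}^2x_{N-1}+c_{N-2}([1,N-1])\,x_N .
\]
By Lemma \ref{lem:rel}(c) the second term acts as $\pm\theta_N^{2N-3}$. This is zero, because each application of $\theta_N$ lowers $w(N)$ and $2N-3\ge N$. By \eqref{eq:dominant} we get $\eta_n\one=\pm\Om_{34\cdots N21}$, which is again the class of a point.

In both cases, therefore, $y_n$ is dual to a fibre $\Fl_{\D^-}$. Here $\D^-$ is obtained by deleting one or two final entries of $\D$, and its sum is $2n-1$. We take the fibre formed by the Bruhat cells with $w\in S_{2n-1}$. Restriction to it is the quotient by the other $\Om_w$. It commutes with $x_a$ for $a\le2n-1$, and kills the image of $x_a$ for larger $a$. By \eqref{eq:eta} it sends $y_i^\D$ to $y_i^{\D^-}$ for $q<i<n$. Hence $\int\omega_\D=\pm\int\omega_{\D^-}=\pm1$.
\end{proof}

\subsection{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
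The $Z_{u,A}$ are cycles by Lemma \ref{lem:eta}. If $\eta_n$ occurs in $Z_{u,A}$, then it is applied directly to $\one$. So Propositions \ref{prop:pont} and \ref{prop:ext} give
\[
[Z_{u,A}]=\Sch_u(p)\,y_A .
\]
The $y_i$ have odd degree, and by (K2) the $\Sch_u(p)$ multiply rationally like the $\sigma_u^\C$. This proves the product formula.

By Proposition \ref{prop:top} we can orient so that $\int e_\D\Sch_{u_0}(p)y_{A_0}=1$. We claim that
\begin{equation}\label{eq:dual}
\int e_\D\,[Z_{u^\vee,A^c}]\,[Z_{v,A'}]=
\begin{cases}\sgn(A^c,A)&\text{if }(v,A')=(u,A),\\0&\text{otherwise.}\end{cases}
\end{equation}
The integral vanishes unless $A'\subseteq A$ and the integrand has top degree. If $A'$ is a proper subset of $A$, the degree of $\Sch_{u^\vee}(p)\Sch_v(p)$ then exceeds that of $\Sch_{u_0}(p)$, so this product is rationally zero. If $A'=A$, the claim is the duality of complex Schubert classes.

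By \eqref{eq:dual} the $[Z_{u,A}]$ are linearly independent. By (K2) their number is the total Betti number, so they form a rational basis. Again by \eqref{eq:dual}, the coordinates of an integer class in this basis are integrals of integer classes. Hence they are integers.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
It remains to treat $\eta_n$ for even $N$, and we may work rationally. For $a\ne b$ the monomial $X_aX_b$ contains every variable, so it acts as zero. With $B$ as in \eqref{eq:etan}, it follows that
\[
\eta_n^2=\pm c_{|B|-1}(B)\prod_{B_j\ne B}c_{d_j}(B_j).
\]
There is a second odd block $B_j$, and for it $c_{d_j}(B_j)\in\Delta P_\D$ by Lemma \ref{lem:eta}. So $\eta_n^2$ acts as zero rationally. By \eqref{eq:anti}, $\eta_n$ therefore sends $[Z_{u,A}]$ to $0$ if $n\in A$, and to $(-1)^{|A|}[Z_{u,A\cup\{n\}}]$ otherwise. Left multiplication by $y_n$ does the same.
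\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:A} and \eqref{eq:integral}, with our normalizations,
\[
\langle\Sch_{u^\vee}\eta_{A^c}Z\rangle=\int e_\D\,[Z_{u^\vee,A^c}]\,[Z].
\]
Now expand $[Z]$ in the basis of Theorem \ref{thm:B} and apply \eqref{eq:dual}.
\end{proof}

\begin{remark}
Suppose that some block is odd, and twist the coefficients by a set $J$ of even blocks. The rank of the cohomology does not change \cite[Theorem 1.2]{HMW}. Apply the Euler operators of Proposition \ref{prop:pont} for the blocks in $J$ to the $Z_{u,A}$. The resulting cycles form a basis of the twisted cohomology modulo torsion. This follows from \eqref{eq:dual}, by distributing the factors of $e_\D$ between the two classes.
\end{remark}

\section{Integer coefficients}

In this section we include the torsion classes. Let $\mathcal A_\D$ be the ring of operators on $C_\D$ generated by the $c_{2k}(B_j)$, the $\eta_i$ and $\Delta P_\D$.

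\begin{theorem}\label{thm:ring}
\leavevmode
\begin{itemize}
\item[(a)] The map $F\mapsto[F\one]$ is a surjective ring homomorphism $\mathcal A_\D\to H^*(\Fl_\D;\Z)$, and $[F\one]\cup[Z]=[FZ]$ for every cycle $Z$.
\item[(b)] For $i<N/2$, the mod 2 reduction $\bar y_i$ of $y_i$ is obtained from \eqref{eq:eta} by substituting
\[
c_k(B_j)\mapsto w_k(D_j)^2,\qquad\gamma_{B_j}(z)\mapsto\sum_{k,l\ge0}w_{2k}(D_j)\,w_{2l+1}(D_j)\,z^{k+l+1}.
\]
If $N$ is even and $B_j$ is the last odd block, then $\bar y_n=w_{d_j-1}(D_j)\prod_{l\ne j}w_{d_l}(D_l)$.
\item[(c)] The ring $H^*(\Fl_\D;\Z)$ is isomorphic to the subring of $H^*(\Fl_\D;\Q)\times H^*(\Fl_\D;\F_2)$ generated by the pairs $(p_k(D_j),w_{2k}(D_j)^2)$ and $(y_i,\bar y_i)$, together with $0\times\operatorname{Im}\Sq^1$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) For $F\in P_\D$ and a cycle $Z$, equation \eqref{eq:Delta} gives $2(\Delta F)Z=\delta(FZ)$. So $[(\Delta F)Z]$ and $[(\Delta F)\one]\cup[Z]$ are both rationally zero. They agree modulo 2 by (K3), so they are equal by (K1). With Theorem \ref{thm:A}, this proves the product rule for the generators of $\mathcal A_\D$. It follows for all elements, and the map is multiplicative.

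The image contains the $[Z_{u,A}]$, so it remains to show that it contains the torsion. The sum of the monomials $x_{a_1}\cdots x_{a_k}$ with $a_1<\cdots<a_k$ in $B_j$ lies in $P_\D$ and reduces to $w_k(D_j)$. Hence every mod 2 class is the reduction of some $F\one$ with $F\in P_\D$. Its Bockstein is the class of $\frac12\delta F\one=(\Delta F)\one$. By (K1) these are all the torsion classes.

(b) By (K3), only the formula for $\gamma_B$ needs an argument. Work modulo 2, and split $w(s)=\prod_{a\in B}(1+sx_a)$ into its even and odd parts in $s$. Then $sw'(s)=w^{\rm odd}(s)$, so
\[
s\,w^{\rm odd}(s)\,w(s)=\sum_{a\in B}s^2x_a(1+sx_a)\prod_{b\in B,\ b\ne a}(1+s^2x_b^2).
\]
The even part of this identity is $s\,w^{\rm odd}(s)\,w^{\rm ev}(s)=\gamma_B(s^2)$.

(c) The reduction map to the product is injective by (K1), and its image is given by (a) and (b).
\end{proof}

In particular, the torsion terms omitted in Theorems \ref{thm:B} and \ref{thm:C} are determined. Each is the unique torsion class whose mod 2 reduction is the difference of the two sides, and this difference is computed by (b) and ordinary Schubert calculus modulo 2.

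\section{An example: complete flag manifolds}\label{sec:example}

We finish by evaluating $\eta_i\one$ modulo coboundaries for $\D=(1^N)$. Fix $1\le i<N/2$. For $a\ge2i$ let $\kappa_a$ be the permutation which has the pattern $3\,4\cdots(2i+1)\,2\,1$ on the positions $a-2i+1,\ldots,a+1$, and fixes the other positions.

\begin{proposition}
With suitable signs, $\sum_{a=2i}^{N-1}\pm\Om_{\kappa_a}$ is a cycle which represents $y_i$ modulo torsion.
\end{proposition}

\begin{proof}
We work rationally, with flags in $\R^{N'}$ for a large odd $N'$. For $2i\le a\le N$ let $\pi_a$ have the pattern $3\,4\cdots(2i+2)\,1\,2$ on the positions $a-2i+1,\ldots,a+2$, and fix the others. For $a<2i$ we read $\Om_{\kappa_a}$ and $\Om_{\pi_a}$ as zero.

On $\Gr_a(\R^{N'})$ the cell $\Om_{\pi_a}$ corresponds to the partition $(2^{2i})$. Up to sign it represents the $i$th Pontryagin class of the tautological bundle \cite[Sections 4 and 5]{Mat}. By Theorem \ref{thm:A} we can therefore write
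\[
c_{2i}([1,a])\one=Y_a+\delta L_a,
\]
where $Y_a=\pm\Om_{\pi_a}$ and $L_a$ is a cochain on this Grassmannian. We put $Y_0=L_0=0$.

The only covers of $\kappa_a$ which transpose two positions of equal parity are $\pi_a$ and, if $a>2i$, also $\pi_{a-1}$. On $\Fl_{(a-1,1,N'-a)}$ the classes of $Y_a$ and $Y_{a-1}$ are equal, and they are nonzero for $a>2i$, by (K2). Hence $\delta\Om_{\kappa_a}=\pm2(Y_a-Y_{a-1})$.

The $a$th term of $\eta_i\one$ is $c_{2i-1}([1,a-1])x_a\one$. It is a cochain on the same flag manifold, with coboundary $2\big(c_{2i}([1,a])-c_{2i}([1,a-1])\big)\one$. By (K2) this manifold has no rational cohomology in degree $4i-1$. So the term equals $\pm\Om_{\kappa_a}+2L_a-2L_{a-1}$ up to a coboundary. Now sum over $a\le N$ and restrict to flags in $\R^N$. The restriction kills $L_N$ and $\Om_{\kappa_N}$.
\end{proof}

For instance, when $N=6$ the classes $y_1$, $y_2$ and $y_3$ are represented modulo torsion by
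\[
\pm\Om_{321456}\pm\Om_{143256}\pm\Om_{125436}\pm\Om_{123654},\qquad
\pm\Om_{345216}\pm\Om_{145632},\qquad\pm\Om_{234561}.
\]
After replacing each entry $k$ by $7-k$, the first two are the generators in degrees 3 and 7 that were found by computer in \cite[Appendix B]{Mat}.

\end{document}
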